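\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

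\begin{document}

\title[Quantum spin systems under a spectral condition]{Paramagnetic phase of quantum spin systems under a spectral condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider quantum spins with arbitrary bilinear couplings, in zero magnetic field. We prove that the system is paramagnetic as soon as the temperature exceeds a universal multiple of the operator norm of the coupling matrix. The susceptibility and the specific heat are then bounded uniformly in the number of spins, and no local observable has long-range order. The couplings may involve all three spin components, and no assumption is made on their signs, geometry, summability or randomness. The proof uses time reversal to write the Gibbs state as a positive, log-concave mixture of even models. These are controlled by a convexity property of complex Gaussian averages.
\end{abstract}

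\maketitle
\tableofcontents

\section{Introduction}

A \emph{quantum spin system with bilinear couplings} has the Hamiltonian
\begin{equation}\label{eq:H}
H=-\frac12\sum_{i\neq j}S_i\cdot J_{ij}S_j ,
\end{equation}
where $S_1,\dots,S_N$ are spins and the $3\times3$ blocks $J_{ij}$ form a real symmetric matrix $J$. Heisenberg, XYZ, Kitaev and Dzyaloshinskii--Moriya couplings are all of this form. Mean-field theory predicts that such a system cannot order when $\beta\|J\|$ is small, where $\|J\|$ is the operator norm. This is known as the \emph{spectral condition}.

The spectral condition takes into account cancellations between couplings. The usual high-temperature condition asks instead that
\begin{equation}\label{eq:l1}
\beta\max_i\sum_j\|J_{ij}\|
\end{equation}
be small. The two differ greatly in the presence of frustration. In the quantum Heisenberg spin glass of Bray and Moore~\cite{BM}, the norm $\|J\|$ stays bounded while the sum in~\eqref{eq:l1} grows like $\sqrt N$.

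\medskip

\noindent\textbf{Earlier results.} For classical spins, Bauerschmidt and Bodineau~\cite{BB} and Eldan, Koehler and Zeitouni~\cite{EKZ} showed that a spectral condition implies dimension-free functional inequalities. Both arguments decompose the Gibbs measure into simpler probability measures. Manai and Warzel~\cite{MW} recently obtained a sharp quantum version for Ising couplings in a transverse field, valid in any longitudinal field. There a single spin component is coupled, and the path integral is positive.

For non-commuting couplings the path integral has in general a sign problem. The general results that we know of require the smallness of~\eqref{eq:l1}, or more; see~\cite{Kliesch,FU} and, for all-to-all interactions,~\cite{Ber,PZC}. The last two papers point to systems with a divergent sum~\eqref{eq:l1} as an open direction. Some such models with random couplings, notably the Sachdev--Ye--Kitaev model, have been treated by cluster expansions that use the disorder~\cite{Zlo}. Gaussian domination is available for reflection positive systems~\cite{DLS}, which have special signs and geometry. To our knowledge, it was not known whether the spectral condition excludes order in the general model~\eqref{eq:H}.

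\medskip

\noindent\textbf{Main result.} We show that it does. There are universal constants $c,C>0$ such that
\begin{equation}\label{eq:intro}
\boxed{\beta\|J\|\le c\quad\Longrightarrow\quad \tr e^{-\beta H+h\cdot S}\le e^{C|h|^2}\,\tr e^{-\beta H}\quad\text{for all }h\in\R^{3N}.}
\end{equation}
Under the same condition, all sums of local observables have at most normal fluctuations. This excludes magnetic and spin glass order, and also dimer, nematic or chiral order.

\medskip

\noindent\textbf{Method of proof.} A Gaussian linearization of~\eqref{eq:H} produces a complex weight at each site. We show that such weights can be integrated out one at a time, with no loss in $N$, provided that they are \emph{even} functions of the Gaussian field. The idea of trading a complex weight for a positive one on a complexified space is known from~\cite{Sal,Wei}, and operations preserving the absence of zeros are classical in Lee--Yang theory~\cite{LS}. Here we need a version which is stable under iteration.

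The weights of a quantum spin are not even. Indeed no unitary reverses all three components, because of the commutation relations. We get around this by separating the commutator and the anticommutator with the spin, as in the sum and difference variables of Feynman and Vernon~\cite{FV}. Time reversal makes the weight even in the field coupled to anticommutators. The field coupled to commutators can be chosen so that it only rotates the local frames. It has a positive law, which turns out to be log-concave.

Two further tools come from elsewhere. We control time-ordered products by the dyadic argument behind Lyons' extension theorem~\cite{Lyons}. We bound variances by first moments in a window of perturbed states, a technique developed for real perturbations of quantum Gibbs states in~\cite[Section~7]{LNR}. Our window is a complex disc, so that Cauchy's estimate applies.

\section{Setting and definitions}\label{sec:setting}

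Site $i\in\{1,\dots,N\}$ carries a spin $s_i\in\{\frac12,1,\frac32,\dots\}$. We write $S_i^1,S_i^2,S_i^3$ for the spin matrices \emph{divided by $s_i$}. Thus $\|S_i^a\|=1$ and
\[
[S_i^a,S_i^b]=\frac{\ri}{s_i}\sum_{d}\epsilon_{abd}S_i^d .
\]
For $s_i=\frac12$ these are the Pauli matrices. The matrix $J$ is real symmetric of size $3N$, with $J_{ii}=0$, and $H=-\frac12S\cdot JS$. We set
\[
\langle O\rangle=\frac{\tr(Oe^{-\beta H})}{\tr e^{-\beta H}},\qquad \Var(O)=\langle O^2\rangle-\langle O\rangle^2 .
\]

The dot product is always bilinear, also for complex vectors, and $|\cdot|$ is the Euclidean norm. The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. The normalized trace is $\tau$. A \emph{universal} constant depends on none of $N$, $J$, $\beta$, $(s_i)$, nor on the time discretization used below.

On the algebra of matrices, with scalar product $\tau(X^*Y)$, define
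\begin{equation}\label{eq:KL}
K_i^aX=\tfrac12(S_i^aX+XS_i^a),\qquad L_i^aX=\tfrac12(S_i^aX-XS_i^a).
\end{equation}
These operators have norm at most one, and they commute when attached to different sites.

For a single spin $s$ in the standard basis, \emph{time reversal} is the linear map
\[
\Pi X=e^{\ri\pi sS^2}X^{\mathsf T}e^{-\ri\pi sS^2},
\]
where $S^2$ is the second component. It reverses products, preserves $\tau$ and the identity $1$, and sends each $S^a$ to $-S^a$. Hence
\begin{equation}\label{eq:Pi}
\Pi K^a=-K^a\Pi,\qquad \Pi L^a=L^a\Pi .
\end{equation}

\section{Main results}\label{sec:results}

\subsection{Gaussian domination}

\begin{theorem}[\textbf{Gaussian domination under a spectral condition}]\label{thm:GD}\mbox{}\\
There are universal constants $c,C>0$ such that the following holds whenever $\beta\|J\|\le c$.

\smallskip
\noindent{\rm(\textbf{1})} \underline{Gaussian bound:} for all $u,h\in\C^{3N}$,
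\begin{equation}\label{eq:GD}
\big|\tr\big(e^{u\cdot S}e^{-\beta H+h\cdot S}\big)\big|\le e^{C(|u|^2+|h|^2)}\,\tr e^{-\beta H}.
\end{equation}

\noindent{\rm(\textbf{2})} \underline{Correlations and response:} with $f(h)=\log\tr e^{-\beta H+h\cdot S}$, for all $u,h\in\R^{3N}$,
\begin{equation}\label{eq:response}
\big\langle(u\cdot S)^2\big\rangle\le2C|u|^2,\qquad \nabla^2f(0)\le2C,\qquad |\nabla f(h)|\le4C|h| .
\end{equation}
\end{theorem}

Here are some comments.

\smallskip
\noindent\textbf{1.} The vector $\nabla f(h)$ is the magnetization in the field $h/\beta$. If $|h_i|\le h_0$ at every site, then $N^{-1/2}|\nabla f(h)|\le4Ch_0$. So no spontaneous magnetization occurs, whatever the spatial pattern of the field.

\smallskip
\noindent\textbf{2.} The condition is optimal up to the value of $c$. The Curie--Weiss Ising model has $\|J\|\le1$ and orders for $\beta>1$, so $c\le1$. The constant given by our proof is much smaller.

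\smallskip
\noindent\textbf{3.} Time reversal is used in an essential way. We do not bound $\nabla^2f(h)$ for general $h\neq0$, as is done for transverse-field models in~\cite{MW}. Neither do we address mixing times.

\subsection{Clustering of all local observables}

\begin{theorem}[\textbf{Normal fluctuations}]\label{thm:var}\mbox{}\\
Assume $\beta\|J\|\le c$, with $c$ as in Theorem~\ref{thm:GD}.

\smallskip
\noindent{\rm(\textbf{1})} \underline{Local observables:} let $O_1,\dots,O_n$ be self-adjoint operators supported on pairwise disjoint sets of at most $k$ sites. Then
\begin{equation}\label{eq:varloc}
\Var\Big(\sum_\alpha O_\alpha\Big)\le C_{k,s}\sum_\alpha\|O_\alpha\|^2,
\end{equation}
where $C_{k,s}$ depends only on $k$ and $s=\max_is_i$.

\smallskip
\noindent{\rm(\textbf{2})} \underline{Bilinear observables:} for every real symmetric $B$ with $B_{ii}=0$,
\begin{equation}\label{eq:varquad}
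\Var(S\cdot BS)\le C'\|B\|_2^2,
\end{equation}
with $C'$ universal. In particular the specific heat $\beta^2\Var(H)/N$ is bounded by a universal constant.
\end{theorem}

The threshold $c$ does not depend on $k$. If all $\|O_\alpha\|\le1$, then~\eqref{eq:varloc} applied to real linear combinations bounds the norm of the covariance matrix. Therefore
\begin{equation}\label{eq:l2}
\sum_{\alpha'}\big|\langle O_\alpha O_{\alpha'}\rangle-\langle O_\alpha\rangle\langle O_{\alpha'}\rangle\big|^2\le C_{k,s}^2\qquad\text{for every }\alpha .
\end{equation}
In other words, truncated correlations are square-summable, uniformly in $N$.

\subsection{Frustrated magnets}

\begin{corollary}[\textbf{Two frustrated Heisenberg models}]\label{cor}\mbox{}\\
The conclusions of Theorems~\ref{thm:GD} and~\ref{thm:var} hold, for any spins, in the following cases.

\smallskip
\noindent{\rm(\textbf{1})} \underline{Heisenberg spin glass:} $J_{ij}=N^{-1/2}\gamma_{ij}1_3$, with independent standard Gaussians $(\gamma_{ij})_{i<j}$ and $\beta<c/2$, with probability tending to one as $N\to\infty$. On the same event $N^{-2}\sum_{i,j}\langle S_i\cdot S_j\rangle^2=O(1/N)$.

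\smallskip
\noindent{\rm(\textbf{2})} \underline{Fully frustrated hypercubic lattice:} nearest-neighbor couplings $J_{x,x+e_a}=(-1)^{x_1+\dots+x_{a-1}}1_3$ on any finite subset of $\Z^d$, with $\beta\le c/(2\sqrt d)$.
\end{corollary}

In the second case, the condition~\eqref{eq:l1} only reaches $\beta$ of order $1/d$.

\begin{proof}
In the first case $\|J\|\to2$ in probability~\cite{BY}. By~\eqref{eq:response} the matrix $(\langle S_i\cdot S_j\rangle)_{i,j}$ has norm at most $6C$, which gives the last claim. In the second case, the coupling operator on $\ell^2(\Z^d)$ is a sum of $d$ anticommuting self-adjoint operators of norm at most $2$, one per direction. Its square is thus at most $4d$. Restricting to a subset does not increase the norm.
\end{proof}

\section{Proof strategy}

After discretizing imaginary time, we shall obtain a formula of the form
\[
\frac{\tr(e^{u\cdot S}e^{-\beta H})}{\tr e^{-\beta H}}\approx\int d\pi(g)\,\big\langle e^{\frac12u\cdot\Sigma(T)u}\big\rangle_g .
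\]
Here $\pi$ is a log-concave probability measure on random rotations of the spins. The inner average is taken with a complex weight over auxiliary variables $T$, but it acts on holomorphic functions as a probability measure would. The matrices $\Sigma(T)$ are uniformly bounded. The proofs are organized as follows.

\smallskip
\noindent$\bullet$ Section~\ref{sec:avg} proves the convexity property of complex averages.

\noindent$\bullet$ Section~\ref{sec:gauss} applies it to Gaussian integrals. This is where the spectral condition replaces~\eqref{eq:l1}.

\noindent$\bullet$ Section~\ref{sec:time} shows that the weight of one spin is a mixture of Gaussians, uniformly in the time step.

\noindent$\bullet$ Section~\ref{sec:rot} introduces the random rotations and proves Theorem~\ref{thm:GD}.

\noindent$\bullet$ Section~\ref{sec:var} proves Theorem~\ref{thm:var}.

\section{Complex averages of holomorphic functions}\label{sec:avg}

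Let $\bB$ be the open unit ball of a finite-dimensional complex normed space.

\begin{definition}[\textbf{Admissible measures, slow functions}]\mbox{}\\
A complex measure on $\bB$ is \emph{admissible} if it equals $\delta_0+\nu$, where $\nu$ is supported in the closed ball of radius $1/2$ and has total variation at most $1/10$. A holomorphic function $W$ on $\bB^N$ is \emph{$\kappa$-slow} if $|W(T)-W(T')|\le\kappa$ whenever $T$ and $T'$ differ in only one coordinate.\hfill$\diamond$
\end{definition}

\begin{lemma}[\textbf{Convexity of complex averages}]\label{lem:avg}\mbox{}\\
Let $W$ be $\frac13$-slow and let $\mu=\mu_1\otimes\dots\otimes\mu_N$ with each $\mu_i$ admissible. Then:
\begin{itemize}
\item[(i)] $Z=\int e^Wd\mu$ is not zero.
\item[(ii)] For every holomorphic $F:\bB^N\to\C^n$, the average $Z^{-1}\int Fe^Wd\mu$ lies in the closed convex hull of $F(\bB^N)$.
\item[(iii)] If one $\mu_j$ is replaced by another admissible measure, the new integral $Z'$ satisfies $|Z'/Z-1|\le\frac12$.
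\end{itemize}
\end{lemma}

\begin{proof}
We prove the statements with $e^W$ replaced by any zero-free holomorphic function $G$ such that
\begin{equation}\label{eq:ratio}
\Big|\frac{G(T')}{G(T)}-1\Big|\le\frac12\quad\text{when $T,T'$ differ in one coordinate.}
\end{equation}
This covers $G=e^W$, since $e^{1/3}-1\le\frac12$.

\smallskip
\noindent\textbf{Step 1: One variable.} Normalize $G(0)=1$, so that $|G|\le\frac32$. Then $|Z-1|\le\frac3{20}$. This gives (i), and also $|Z'/Z-1|\le\frac6{17}$, which is (iii).

Let $F$ be scalar with $\operatorname{Re}F\ge0$, and let $T$ have norm at most $\frac12$. Carath\'eodory's inequality for the function $\zeta\mapsto F(2\zeta T)$ on the unit disc, at $\zeta=\frac12$, gives $|F(T)-F(0)|\le2\operatorname{Re}F(0)$. Hence
\[
\Big|\frac1Z\int FG\,d\mu-F(0)\Big|=\frac1{|Z|}\Big|\int\big(F-F(0)\big)G\,d\nu\Big|\le\frac6{17}\operatorname{Re}F(0).
\]
The average of $F$ therefore has a nonnegative real part. For a vector-valued $F$, apply this to its compositions with complex affine functions. Every closed half-space containing $F(\bB)$ then contains the average, which is (ii).

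\smallskip
\noindent\textbf{Step 2: Iteration.} Let $\widetilde G=\int G\,d\mu_N$, a holomorphic function of $t=(T_1,\dots,T_{N-1})$. By Step~1 it has no zeros. If $t,t'$ differ in one coordinate, then
\[
\frac{\widetilde G(t')}{\widetilde G(t)}=\frac1{\widetilde G(t)}\int\frac{G(t',T_N)}{G(t,T_N)}\,G(t,T_N)\,d\mu_N(T_N)
\]
is the average of a holomorphic function with values in the disc $\{|z-1|\le\frac12\}$. By Step~1, $\widetilde G$ again satisfies~\eqref{eq:ratio}. For the same reason, the holomorphic function $\widetilde G^{-1}\int FG\,d\mu_N$ takes its values in the closed convex hull of $F(\bB^N)$. Now (i) and (ii) follow by induction on $N$. For (iii), integrate the variable $T_j$ last.
\end{proof}

\section{Gaussian integrals}\label{sec:gauss}

Let $M$ be a power of two and $\eps=1/M$. We set $\cE=(\C^3)^{M+1}$, with coordinates $(\phi_0,\dots,\phi_M)$ called \emph{slices}. From now on $\bB$ is the set of complex symmetric matrices on $\cE$ with Hilbert--Schmidt norm less than one. An element $T\in\bB^N$ is viewed as a block-diagonal matrix on $\cE^N$, so that $\|T\|\le1$.

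Let $A^0$ be a real symmetric matrix of size $3N$, with $A^0_{ii}=0$ and $\|A^0\|\le\frac14$. Let $A$ act on $\cE^N$ as $A^0$ on each slice $t\ge1$, and as zero on the slice $0$. Choose a symmetric square root $A^{1/2}$, real or imaginary on each eigenspace. We consider the random vector $\phi=A^{1/2}\xi$, where $\xi$ is a standard real Gaussian vector. Its polynomial moments are given by Wick's rule with covariance $A$. Define
\[
W(T)=-\tfrac12\tr\log(1-AT),\qquad \Xi(T)=T(1-AT)^{-1},
\]
and let $\Xi_0(T)$ be the $3N\times3N$ block of $\Xi(T)$ on the slice $0$.

\begin{lemma}[\textbf{Gaussian building blocks}]\label{lem:gauss}\mbox{}\\
The function $W$ is $\frac16$-slow, and $\|\Xi(T)\|\le\frac43$. If $T,T'$ differ in one coordinate, then $\|\Xi_0(T)-\Xi_0(T')\|_1\le11$. Finally, if $w_i(\phi)=\int e^{\frac12\phi\cdot T\phi}d\mu_i(T)$ on $\cE$ with $\mu_i$ admissible, then for all $x\in\cE^N$
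\begin{equation}\label{eq:mix}
\E\prod_iw_i(\phi_i+x_i)=\int e^{W(T)+\frac12x\cdot\Xi(T)x}\,d\mu(T).
\end{equation}
\end{lemma}

\begin{proof}
Put $\cN=(1-AT)^{-1}=1+AT\cN$. Then $\|\cN\|\le\frac43$, which bounds $\Xi=T\cN$. Let $P_j$ be the projection on site $j$. The estimate that uses the spectral condition is
\begin{equation}\label{eq:row}
\|P_jAT\|_2^2\le\sum_k\|A^0_{jk}\|^2\|T_k\|_2^2\le\sum_k\|A^0_{jk}\|_2^2\le3\|A^0\|^2\le\frac3{16}.
\end{equation}
Move $T$ along a segment in its $j$-th coordinate, with velocity $\dot T=P_j\dot TP_j$ and $\|\dot T\|_2\le2$. Since $P_jAP_j=0$,
\[
|\dot W|=\tfrac12|\tr(\cN A\dot T)|\le\|P_jAT\cN AP_j\|_2\le\frac{\sqrt3}4\cdot\frac43\cdot\frac14\le\frac16 .
\]
Next, $\dot\Xi=\cN^{\mathsf T}\dot T\cN$. With $Q$ the projection on the slice $0$, we have
\[
\|P_j\cN Q\|_2\le\|P_jQ\|_2+\|P_jAT\|_2\|\cN\|\le\frac4{\sqrt3}.
\]
Hence $\|\dot\Xi_0\|_1\le\|\dot T\|\,\|P_j\cN Q\|_2^2\le\frac{32}3$.

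Completing the square gives $\E\,e^{\frac12(\phi+x)\cdot T(\phi+x)}=e^{W(T)+\frac12x\cdot\Xi(T)x}$. On the support of $\mu$ the integrand is bounded by $\exp\big(\frac14(\frac12|\xi|+|x|)^2\big)$, which is integrable. So~\eqref{eq:mix} follows from Fubini's theorem.
\end{proof}

\section{The weight of one spin}\label{sec:time}

In this section there is a single site, with any spin. Let $0\le\delta\le\frac13$ and
\[
D=\delta\sum_{a=1}^3(L^a)^2,\qquad\text{so that}\qquad\|D\|\le1,\quad D1=0 .
\]
Given complex $3\times3$ matrices $R=(R_1,\dots,R_M)$ and $\theta>0$, we define for $\phi\in\cE$
\begin{equation}\label{eq:w}
\begin{gathered}
F_t(\phi)=1+\eps D+\sqrt\eps\,(R_t\phi_t)\cdot K,\qquad \cU(\phi)=e^{\phi_0\cdot K}F_M(\phi)\cdots F_1(\phi),\\
w_R(\phi)=\tau\big(\cU(\theta\phi)1\big).
\end{gathered}
\end{equation}

\begin{proposition}[\textbf{The weight is a mixture of Gaussians}]\label{prop:weight}\mbox{}\\
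There is a universal $\theta_0>0$ with the following property. If $\theta\le\theta_0$ and $\|R_t\|\le2$ for all $t$, then there is an admissible measure $\mu_R$ such that
\[
w_R(\phi)=\int e^{\frac12\phi\cdot T\phi}\,d\mu_R(T)\qquad\text{for all }\phi\in\cE .
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:Pi} we have $\Pi\,\cU(\phi)=\cU(-\phi)\Pi$. Since $\Pi$ preserves $1$ and $\tau$, \emph{the function $w_R$ is even}. Also $w_R(0)=1$.

\smallskip
\noindent\textbf{Step 1: A norm.} Call \emph{unit form} either a linear form $a\cdot\phi$ with $|a|\le1$, or a quadratic form $\phi\cdot B\phi$ with $B$ symmetric and $\|B\|_2\le1$. For a polynomial $P(\phi)$ with operator coefficients, let $\tn P$ be the infimum of $\sum_m\|X_m\|$ over all finite decompositions $P=\sum_mX_m\,p_m(\phi)$. Here $X_m$ is an operator and $p_m$ is a possibly empty product of unit forms.

This norm is submultiplicative, and it equals the sum of the norms of the homogeneous components. We extend it to power series by that sum. We claim that, with $C_0$ universal,
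\begin{equation}\label{eq:claim}
\tn{\cU(\lambda\,\cdot)}\le e^{C_0(1+\lambda^2)}\qquad\text{for all }\lambda\ge0 .
\end{equation}

\smallskip
\noindent\textbf{Step 2: Dyadic estimate.} For a dyadic interval $I\subset\{1,\dots,M\}$ with $|I|$ elements, put $\omega(I)=(1+36\lambda^2)\eps|I|$. Let $U_I$ be the ordered product of the $F_t(\lambda\phi)$ over $t\in I$. Write $U_I=1+X_I+Y_I+\Delta_I$, where
\begin{align*}
X_I&=\lambda\sqrt\eps\sum_{t\in I}(R_t\phi_t)\cdot K,\\
Y_I&=\eps|I|D+\lambda^2\eps\sum_{\substack{t,t'\in I\\t>t'}}\big((R_t\phi_t)\cdot K\big)\big((R_{t'}\phi_{t'})\cdot K\big).
\end{align*}
In the first sum, the coefficient of each $K^a$ is a linear form of norm at most $2\sqrt{|I|}$. In the second, the coefficient of each $K^aK^b$ is a quadratic form of Hilbert--Schmidt norm at most $4|I|$. Hence
\[
\tn{X_I}\le\sqrt{\omega(I)},\qquad\tn{Y_I}\le\omega(I).
\]

We show by induction that $\tn{\Delta_I}\le4\,\omega(I)^{3/2}$ when $\omega(I)\le\frac1{100}$. For a single point, $\Delta_I=0$. Otherwise split $I$ into its earlier half $I'$ and its later half $I''$. With the corresponding notation, $U_I=U''U'$, $X_I=X'+X''$ and $Y_I=Y'+Y''+X''X'$. Therefore
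\begin{multline*}
\Delta_I=\Delta'+\Delta''+X''Y'+Y''X'+Y''Y'\\
+\Delta''(X'+Y')+(X''+Y'')\Delta'+\Delta''\Delta'.
\end{multline*}
With $\omega=\omega(I')\le\frac1{100}$, this gives
\[
\tn{\Delta_I}\le\omega^{3/2}\big(10+9\sqrt\omega+8\omega+16\omega^{3/2}\big)\le11\,\omega^{3/2}\le4(2\omega)^{3/2},
\]
as required. In particular $\tn{U_I}\le2$ when $\omega(I)\le\frac1{100}$.

Let $\omega_1=(1+36\lambda^2)\eps$. If $\omega_1\le\frac1{100}$, then $\{1,\dots,M\}$ is the disjoint union of at most $1+200(1+36\lambda^2)$ dyadic intervals with $\omega(I)\le\frac1{100}$. Each contributes a factor of norm at most $2$. If $\omega_1>\frac1{100}$, then each of the $M$ factors has norm at most $1+\sqrt{\omega_1}+\omega_1\le e^{11\omega_1}$. Finally $\tn{e^{\lambda\phi_0\cdot K}}\le e^{3\lambda}$. This proves~\eqref{eq:claim} in both cases.

\smallskip
\noindent\textbf{Step 3: The measure.} Take $\lambda=\sqrt n$ in~\eqref{eq:claim}. The component of $\cU$ of degree $n\ge1$ then has norm at most $(C_1/n)^{n/2}$, where $C_1=e^{4C_0}$.

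Note that $|\tau(X1)|\le\|X\|$, and that a product of two linear unit forms is a quadratic unit form. Thus the component of $w_R$ of degree $2k$ is a linear combination of products $q_1\cdots q_k$ of quadratic unit forms $q_l=\phi\cdot B_l\phi$. The absolute values of the coefficients sum to at most $2\theta^{2k}(C_1/2k)^k$. Now
\[
q_1\cdots q_k=\oint_{|z_l|=\frac1{4k}}e^{\frac12\phi\cdot T(z)\phi}\prod_{l=1}^k\frac{dz_l}{2\pi\ri z_l^2},\qquad T(z)=2\sum_lz_lB_l .
\]
Here $\|T(z)\|_2\le\frac12$, and the measure has total variation $(4k)^k$. Since $w_R$ is even, summing over $k\ge1$ represents all of $w_R-1$. The resulting measure has total variation at most $2\sum_{k\ge1}(2C_1\theta^2)^k$. This is at most $\frac1{10}$ for $\theta\le\theta_0$, if $\theta_0$ is small enough.
\end{proof}

\section{Random rotations and Gaussian domination}\label{sec:rot}

We absorb $\beta$ into $J$. Fix a universal $\theta\le\theta_0$ such that $\delta=\theta^2/4\le\frac1{51}$. We prove both theorems with $c=\delta$. So assume $\|J\|\le\delta$, and set
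\[
A^0=\theta^{-2}J,\qquad\Gamma=2\delta-J,\qquad\text{so that}\quad\|A^0\|\le\tfrac14,\quad\delta\le\Gamma\le3\delta .
\]

\subsection{Representation of the Gibbs state}

Left and right multiplication by $S_i^a$ are the operators $K_i^a+L_i^a$ and $K_i^a-L_i^a$. Half the anticommutator with $-H+h\cdot S$ is therefore
\[
\mathcal G_h=\tfrac12K\cdot JK+\tfrac12L\cdot JL+h\cdot K,\qquad\text{and}\qquad e^{-H+h\cdot S}=e^{\mathcal G_h}1 .
\]
With $D_i=\delta\sum_a(L_i^a)^2$, we have
\begin{equation}\label{eq:split}
\tfrac12L\cdot JL=-\tfrac12L\cdot\Gamma L+\sum_iD_i .
\end{equation}
The first term on the right generates random rotations. Indeed, for $y\in\C^3$ the operator $V_i(y)=e^{\ri y\cdot L_i}$ is the conjugation by $e^{\ri y\cdot S_i/2}$. It fixes $1$, commutes with the Casimir operator $D_i$, and satisfies
\begin{equation}\label{eq:cov}
V_i(y)\,(v\cdot K_i)\,V_i(y)^{-1}=\big(r_i(y)v\big)\cdot K_i .
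\end{equation}
Here $r_i(y)$ is the exponential of the map $v\mapsto-(2s_i)^{-1}y\times v$. The Hermitian part of this map has norm at most $|\operatorname{Im}y|$, so $\|r_i(y)\|\le e^{|\operatorname{Im}y|}$.

Let $y\in\R^{3N}$ be a centered Gaussian vector of covariance $\Gamma$. Let $\psi=(A^0)^{1/2}\xi$, with $\xi$ an independent standard Gaussian vector. Define
\[
\mathcal T_h=\E\bigotimes_iV_i(\sqrt\eps\,y_i)\Big(1+\eps D_i+\theta\sqrt\eps\,\psi_i\cdot K_i+\eps\,h_i\cdot K_i\Big).
\]
At fixed $N$, independence and~\eqref{eq:split} give
\begin{align*}
\mathcal T_h&=\Big(1-\frac\eps2L\cdot\Gamma L\Big)\Big(1+\eps\sum_iD_i+\frac\eps2K\cdot JK+\eps\,h\cdot K\Big)+O(\eps^2)\\
&=1+\eps\,\mathcal G_h+O(\eps^2).
\end{align*}
Consequently
\begin{equation}\label{eq:trotter}
\Phi_M(u,h):=\tau\big(e^{u\cdot S}\,\mathcal T_h^M1\big)\underset{M\to\infty}{\longrightarrow}\tau\big(e^{u\cdot S}e^{-H+h\cdot S}\big),
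\end{equation}
and $\mathcal T_0^M1\to e^{-H}$.

Use independent copies of $(y,\psi)$ in the $M$ factors. The copies of $y$ form a vector $g=(g_{i,t})\in\R^{3MN}$, whose Gaussian law we call $\gamma$. We write $g_i\in\R^{3M}$ for its part at site $i$. The copies of $\psi$ form the field $\phi$ of Section~\ref{sec:gauss}.

By~\eqref{eq:cov} we can move all the $V_i$ to the right, where they act trivially on $1$. Also $\tau(e^{u\cdot S}X)=\tau(e^{u\cdot K}X)$. We obtain
\begin{equation}\label{eq:rep}
\boxed{\Phi_M(u,h)=\int Z_g(x)\,d\gamma(g),\qquad Z_g(x):=\E\prod_iw_{R(g_i)}(\phi_i+x_i).}
\end{equation}
Here the weight at site $i$ is given by~\eqref{eq:w}, with
\[
R_t(g_i)=r_i(\sqrt\eps\,g_{i,M})\cdots r_i(\sqrt\eps\,g_{i,t}),
\]
and the shift is $x_{i,0}=u_i/\theta$ and $x_{i,t}=\sqrt\eps\,h_i/\theta$ for $t\ge1$. In particular
\begin{equation}\label{eq:x}
|x|^2=\theta^{-2}\big(|u|^2+|h|^2\big).
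\end{equation}

The function $Z_g(x)$ is entire in $(g,x)$. We write $Z_g=Z_g(0)$ and introduce the tube
\[
\Omega=\big\{g\in\C^{3MN}:\ |\operatorname{Im}g_i|\le\tfrac12\text{ for all }i\big\}.
\]
For $g\in\Omega$, the Cauchy--Schwarz inequality gives $\|R_t(g_i)\|\le e^{|\operatorname{Im}g_i|}\le2$. Proposition~\ref{prop:weight} thus provides admissible measures, the one at site $i$ depending only on $g_i$. Call $\mu_g$ their product. By Lemmas~\ref{lem:avg} and~\ref{lem:gauss}, $Z_g=\int e^Wd\mu_g$ does not vanish on $\Omega$, and
\begin{equation}\label{eq:inner}
\frac{Z_g(x)}{Z_g}=\big\langle e^{\frac12x\cdot\Xi x}\big\rangle_g,\qquad\text{where}\quad\langle F\rangle_g:=\frac1{Z_g}\int Fe^W\,d\mu_g .
\end{equation}
We need no regularity of $\mu_g$ in $g$. The quantities that we integrate or differentiate in $g$ will always be expressed through $Z_g(x)$.

\begin{lemma}[\textbf{The law of the rotations}]\label{lem:pi}\mbox{}\\
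For real $g$ we have $Z_g>0$. The probability measure $d\pi(g)=Z_g\,d\gamma(g)/\Phi_M(0,0)$ satisfies
\begin{equation}\label{eq:poincare}
\Var_\pi(m)\le\int|\nabla m|^2\,d\pi
\end{equation}
for every bounded smooth real function $m$.
\end{lemma}

\begin{proof}
The operators $K^a$ and $D$ preserve Hermitian matrices. For real $g$, the weights therefore have real Taylor coefficients, and $Z_g$ is real by Wick's rule. Replace $A$ by $\lambda A$, with $\lambda\in[0,1]$ and the same weights. The resulting quantity is real, continuous in $\lambda$, never zero, and equal to $1$ at $\lambda=0$. Hence $Z_g>0$.

Let $g$ be real, let $v$ be real with $\max_i|v_i|\le1$, and let $e$ be a real unit vector supported on one site. For complex $|z|,|\zeta|\le\frac14$, the points $g+zv$ and $g+zv+\zeta e$ belong to $\Omega$ and differ at one site only. Lemma~\ref{lem:avg}(iii) gives
\[
\Big|\log\frac{Z_{g+zv+\zeta e}}{Z_{g+zv}}\Big|\le1 .
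\]
By Cauchy's estimate, $|e\cdot(\nabla^2\log Z_g)v|\le16$. The Hessian of $\log Z_g$ thus has norm at most $16$ as an operator for the norm $\max_i|v_i|$. Its eigenvalues are then at most $16$ in modulus.

The inverse covariance of $\gamma$ is at least $1/(3\delta)\ge17$. Hence $\pi$ has a density $e^{-U}$ with $\nabla^2U\ge1$. For such measures,~\eqref{eq:poincare} is the Brascamp--Lieb inequality~\cite[Theorem~4.1]{BL}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:GD}}

By~\eqref{eq:inner}, Lemma~\ref{lem:avg}(ii) and $\|\Xi\|\le\frac43$, we have $|Z_g(x)|\le e^{\frac23|x|^2}Z_g$ for real $g$. Integrating in~\eqref{eq:rep} and using~\eqref{eq:x}, we find
\[
|\Phi_M(u,h)|\le e^{C(|u|^2+|h|^2)}\,\Phi_M(0,0),\qquad C=\frac2{3\theta^2}.
\]
The limit~\eqref{eq:trotter} gives~\eqref{eq:GD}.

Expanding~\eqref{eq:GD} to second order at the origin yields the first two bounds in~\eqref{eq:response}. The function $f$ is convex, and it is even by time reversal. Hence $f(h)\ge f(0)$. For a real unit vector $v$, it follows that
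\[
|h|\,v\cdot\nabla f(h)\le f(h+|h|v)-f(h)\le f(h+|h|v)-f(0)\le4C|h|^2 .
\]
This is the third bound.\qed

\section{Variance estimates}\label{sec:var}

\subsection{Variances from first moments}

For a polynomial $p$ in $3N$ commuting variables and a symmetric matrix $\Sigma$, set
\[
\widehat p=p(\partial_u)e^{u\cdot S}\big|_{u=0},\qquad p[\Sigma]=p(\partial_u)e^{\frac12u\cdot\Sigma u}\big|_{u=0}.
\]
The operator $\widehat p$ is the symmetrized version of $p(S)$, and the number $p[\Sigma]$ is given by Wick's rule. We take $\Sigma(T)=\theta^{-2}\Xi_0(T)$. By Lemma~\ref{lem:gauss}, there is a universal $C_2$ such that
\begin{equation}\label{eq:Sigma}
\|\Sigma(T)\|\le C_2,\qquad\|\Sigma(T)-\Sigma(T')\|_1\le C_2,
\end{equation}
whenever $T,T'$ differ in one coordinate. Differentiating~\eqref{eq:rep} and~\eqref{eq:inner} in $u$ at $h=0$, we obtain
\begin{equation}\label{eq:moments}
\langle\widehat p\,\rangle=\lim_{M\to\infty}\int\big\langle p[\Sigma]\big\rangle_g\,d\pi(g).
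\end{equation}
By~\eqref{eq:inner}, the function $g\mapsto\langle p[\Sigma]\rangle_g$ is holomorphic near $\Omega$. It is real when $g$ and $p$ are real.

\begin{proposition}[\textbf{Bound on covariance matrices}]\label{prop:cov}\mbox{}\\
Let $p_1,\dots,p_n$ be real polynomials and let $F(T)=(p_\alpha[\Sigma(T)])_\alpha\in\C^n$. Let $\|\cdot\|_*$ be a norm on $\C^n$ which is invariant under complex conjugation. Assume that, for some $b>0$ and for all $M$ and $T$:
\begin{itemize}
\item[(a)] $\|F(T)\|_*\le b$;
\item[(b)] the function $v\cdot F$ is $b\|v\|_*$-slow for every $v\in\C^n$;
\item[(c)] the matrix $\mathcal Q(T)=\big((p_\alpha p_{\alpha'})[\Sigma(T)]-F_\alpha(T)F_{\alpha'}(T)\big)$ has operator norm at most $b^2$.
\end{itemize}
Then the matrix $\cC=\big(\langle\widehat{p_\alpha p_{\alpha'}}\rangle-\langle\widehat p_\alpha\rangle\langle\widehat p_{\alpha'}\rangle\big)$ has operator norm at most $31b^2$.
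\end{proposition}

\begin{proof}
Let $m(g)=\langle F\rangle_g$ and $\cK_g=\langle FF^{\mathsf T}\rangle_g-m(g)m(g)^{\mathsf T}$. By~\eqref{eq:moments}, $\cC$ is the limit as $M\to\infty$ of
\begin{equation}\label{eq:three}
\int\big(\langle\mathcal Q\rangle_g+\cK_g\big)\,d\pi(g)+\Cov_\pi(m).
\end{equation}
Lemma~\ref{lem:avg}(ii) gives $\|\langle\mathcal Q\rangle_g\|\le b^2$, and $\|m(g)\|_*\le b$ on $\Omega$.

\smallskip
\noindent\textbf{Step 1: Fixed rotations.} Let $\|v\|_*=1$ and let $z$ be complex with $|z|\le1/(6b)$. By (b) and Lemma~\ref{lem:gauss}, the function $W+z\,v\cdot F$ is $\frac13$-slow. Denote by $Z_{g,z}$ and $\langle\cdot\rangle_{g,z}$ the corresponding integral and average with respect to $\mu_g$.

Lemma~\ref{lem:avg} bounds the first moment, $\|\langle F\rangle_{g,z}\|_*\le b$, on this whole disc. Its derivative at $z=0$ is $\cK_gv$. Hence $\|\cK_gv\|_*\le6b^2$ by Cauchy's estimate.

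The matrix $\cK_g$ is symmetric, so $\cK_g^*\cK_g=\overline{\cK_g}\,\cK_g$. This product has norm at most $36b^4$ as an operator for $\|\cdot\|_*$. Its eigenvalues obey the same bound, which means that $\|\cK_g\|\le6b^2$.

\smallskip
\noindent\textbf{Step 2: Dependence on the rotations.} Let $g$ be real and let $\cJ$ be the Jacobian matrix of $m$ at $g$. For real $a$ with $\max_i|a_i|\le1$, the function $\zeta\mapsto m(g+\zeta a)$ is bounded by $b$ in the norm $\|\cdot\|_*$ for $|\zeta|\le\frac12$. Thus
\begin{equation}\label{eq:J1}
\|\cJ a\|_*\le2b\max_i|a_i| .
\end{equation}

Now let $e$ be a real unit vector supported on one site, and let $|\zeta|\le\frac12$. The measures $\mu_g$ and $\mu_{g+\zeta e}$ differ in one factor only. By Lemma~\ref{lem:avg}(iii),
\[
\big|\log(Z_{g+\zeta e,z}/Z_{g,z})\big|\le1\qquad\text{for }|z|\le1/(6b).
\]
Differentiating at $z=0$ gives $|v\cdot m(g+\zeta e)-v\cdot m(g)|\le6b$. Cauchy's estimate in $\zeta$ then gives $|v\cdot\cJ e|\le12b$. So for every real $v$,
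\begin{equation}\label{eq:J2}
\max_i|(\cJ^{\mathsf T}v)_i|\le12b\|v\|_* .
\end{equation}

By~\eqref{eq:J1} and~\eqref{eq:J2}, the real symmetric matrix $\cJ\cJ^{\mathsf T}$ has all its eigenvalues at most $24b^2$. Applying~\eqref{eq:poincare} to $v\cdot m$, we find $0\le\Cov_\pi(m)\le24b^2$. The three terms in~\eqref{eq:three} add up to at most $31b^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:var}}

\noindent\textbf{Local observables.} Consider first monomials of the same degree $r\ge1$,
\[
p_\alpha(y)=\prod_{l=1}^ry_{\kappa_l(\alpha)},\qquad\kappa_l(\alpha)\in\{1,\dots,3N\},
\]
which involve pairwise disjoint sets of sites. Each map $\alpha\mapsto\kappa_l(\alpha)$ is then injective. We check the hypotheses of Proposition~\ref{prop:cov} for the supremum norm on $\C^n$, with $b$ depending only on $r$.

By Wick's rule, $F_\alpha$ is a sum over the pairings of $\{1,\dots,r\}$ of products of entries $\Sigma_{\kappa_l(\alpha)\kappa_{l'}(\alpha)}$. Together with~\eqref{eq:Sigma}, this gives (a). By injectivity, any matrix $X$ satisfies
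\[
\sum_\alpha|X_{\kappa_l(\alpha)\kappa_{l'}(\alpha)}|\le\|X\|_1 .
\]
Apply this to $X=\Sigma(T)-\Sigma(T')$ and telescope the products. We get $\sum_\alpha|F_\alpha(T)-F_\alpha(T')|\le C_r$ when $T,T'$ differ in one coordinate, which implies (b).

The entry $\mathcal Q_{\alpha\alpha'}$ is the sum over those pairings which join the two monomials at least once. For a given pairing, the pairs inside each monomial multiply the matrix on the left and on the right by bounded diagonal matrices. The joining pairs give an entrywise product of one or more matrices $(\Sigma_{\kappa_l(\alpha)\kappa_{l'}(\alpha')})_{\alpha,\alpha'}$. Each of these is a submatrix of $\Sigma$, so it has norm at most $C_2$. An entrywise product is a submatrix of a tensor product, hence its norm is at most the product of the norms. This proves (c).

For $\alpha\neq\alpha'$ we have $\widehat{p_\alpha p_{\alpha'}}=\widehat p_\alpha\widehat p_{\alpha'}$, since the supports are disjoint. Symmetrized monomials have norm at most one. Therefore, for real $v$,
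\begin{equation}\label{eq:monomials}
\Var\Big(\sum_\alpha v_\alpha\widehat p_\alpha\Big)\le v\cdot\cC v+2|v|^2\le C'_r|v|^2 .
\end{equation}

The spin representations are irreducible, so products of spin matrices span all operators on a given set of sites. By the commutation relations, the symmetrized monomials span the same space, and they are self-adjoint. For given $k$ and $s$ there are only finitely many possible local algebras. Hence each $O_\alpha$ is a real combination of boundedly many symmetrized monomials on its support, of bounded degree and with coefficients $O(\|O_\alpha\|)$. All these bounds depend only on $k$ and $s$.

Up to a constant, $\sum_\alpha O_\alpha$ thus splits into boundedly many sums of the type~\eqref{eq:monomials}. The triangle inequality for $\sqrt{\Var}$ gives~\eqref{eq:varloc}.

\medskip
\noindent\textbf{Bilinear observables.} Let $(B_\alpha)$ be a Hilbert--Schmidt orthonormal basis of the real symmetric matrices of size $3N$, and let $p_\alpha(y)=y\cdot B_\alpha y$. Identify $v\in\C^n$ with the complex symmetric matrix $\sum_\alpha v_\alpha B_\alpha$, and let $\|\cdot\|_*$ be the operator norm.

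Then $F(T)=\Sigma(T)$ and $v\cdot F=\tr(v\Sigma)$, while $\mathcal Q$ is the map $v\mapsto2\Sigma v\Sigma$. By~\eqref{eq:Sigma}, conditions (a)--(c) hold with $b=2C_2$. For $p(y)=y\cdot By$, Proposition~\ref{prop:cov} yields
\[
\big|\langle\widehat{p^2}\rangle-\langle\widehat p\,\rangle^2\big|\le124\,C_2^2\,\|B\|_2^2 .
\]

It remains to compare $\widehat{p^2}$ with $(\widehat p\,)^2$. When $B_{ii}=0$ we have $\widehat p=S\cdot BS$ and $p=\sum_ep_e$. The sum runs over the pairs $e=\{i,j\}$, with $p_e=2y_i\cdot B_{ij}y_j$. Two distinct pairs share at most one site, and therefore
\[
\widehat p_e\widehat p_{e'}+\widehat p_{e'}\widehat p_e=2\,\widehat{p_ep_{e'}}\qquad(e\neq e').
\]
Only the terms $e=e'$ contribute to the difference. The absolute values of the coefficients of $p_e$ sum to at most $6\|B_{ij}\|_2$. Hence
\[
\big\|(\widehat p\,)^2-\widehat{p^2}\big\|\le72\sum_{i<j}\|B_{ij}\|_2^2\le36\|B\|_2^2,
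\]
and~\eqref{eq:varquad} follows. The bound on the specific heat is the case $B=\beta J/2$, because $\|\beta J\|_2^2\le3Nc^2$.\qed

\end{document}
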